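\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{question}[theorem]{Question}
\newtheorem{probl}[theorem]{Problem}
\newtheorem*{theorem*}{Theorem}

\newcommand{\K}{\mathbf{K}}
\newcommand{\lea}{\le_{\K}}
\newcommand{\mon}{\mathfrak{C}}
\newcommand{\gtp}{\mathbf{gtp}}
\newcommand{\gS}{\mathbf{gS}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\cof}{\operatorname{cf}}
\newcommand{\op}{\operatorname{op}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\dnf}{\mathord{\downarrow}}
\newcommand{\F}{\mathbb{F}_2}

\title{Short limit models in stable abstract elementary classes}
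\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the limit models of a stable tame abstract elementary class in which splitting is continuous.

\begin{theorem*}
Let $\K$ be a stable tame abstract elementary class with a monster model in which splitting has weak continuity. Let $\lambda$ be a large enough stability cardinal, and let $N_l$ be a $(\lambda,\delta_l)$-limit model over $M$ for $l=1,2$, where $\cof(\delta_1)<\cof(\delta_2)$. Then
\[N_1\cong N_2\iff N_1\cong_M N_2\iff \cof(\delta_1)\geq\chi(\K).\]
\end{theorem*}

That short limit models are pairwise non-isomorphic was known for $\aleph_0$-tame classes. We deduce it from a theorem about all classes without the order property, which uses no tameness, no continuity and no independence relation.

Two examples mark the limits of the classification. Without tameness, all limit models can be isomorphic although there is a well-behaved, strictly stable independence relation. This answers a question of Beard and Mazari-Armida. Without continuity, two measurable cardinals yield a tame class in which non-saturated limit models of different cofinalities are isomorphic.
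\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A $(\lambda,\delta)$-limit model is the union of a chain of $\delta$ models of size $\lambda$, each universal over the previous ones. Since the work of Kolman and Shelah \cite{KS} and of Shelah and Villaveces \cite{SV}, these models have stood in for saturated models in the classification theory of abstract elementary classes (AECs). The isomorphism type of a $(\lambda,\delta)$-limit model depends only on $\cof(\delta)$, so classifying limit models amounts to the following.

\begin{question}\label{question}
For which regular $\delta_1<\delta_2\leq\lambda$ are the $(\lambda,\delta_1)$-limit model and the $(\lambda,\delta_2)$-limit model isomorphic?
\end{question}

Positive answers have been studied at length. They are known for all cofinalities under superstability and symmetry \cite{GVV,Van}, and for all high cofinalities in several strictly stable settings \cite{BV,Vas18,BM,Bea}.

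The general negative answers rest on a single invariant, the degree of saturation. A $(\lambda,\delta_2)$-limit model realises every type over a set of size less than $\delta_2$. If $\K$ is $\mu$-tame and local character fails at $\delta_1$, then the $(\lambda,\delta_1)$-limit model omits a type over a set of size $\mu+\delta_1$. This separates the two models when $\delta_2>\mu$. Beard and Mazari-Armida \cite[4.1, 5.1]{BM} answered Question \ref{question} in this way for $\aleph_0$-tame classes with a suitable independence relation, and asked whether tameness can be removed \cite[Problem 4.15]{BM}. The method gives nothing when $\delta_2\leq\mu$. Already in an $\aleph_1$-tame class, it cannot compare the $(\lambda,\aleph_0)$-limit model with the $(\lambda,\aleph_1)$-limit model.

Our main result separates short limit models in any AEC without the order property. Its only other input is a chain along which some type keeps splitting, with witnesses of bounded size (Definition \ref{chain-def}).

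\begin{theorem*}[Theorem \ref{main}]
Let $\K$ be an AEC with a monster model and without the order property, and let $\mu\geq\LS(\K)$. For every large enough stability cardinal $\lambda$ and all distinct regular $\delta_1,\delta_2\leq\lambda$, if $\K_\lambda$ has a $\mu$-witnessed splitting chain of length $\delta_1$, then the $(\lambda,\delta_1)$-limit model is not isomorphic to the $(\lambda,\delta_2)$-limit model.
\end{theorem*}

The proof uses a new invariant, a weak form of compactness. Suppose $\delta_1<\delta_2$. In a $(\lambda,\delta_2)$-limit model, each small tuple $w$ has a small `neighbourhood' $Z(w)$ with the following effect: given $\delta_1$ tuples, if a type is realised over each of their neighbourhoods separately, then one element realises its restrictions to all the tuples. In a $(\lambda,\delta_1)$-limit model no assignment of neighbourhoods does this. To show it, we lay a splitting chain inside the model while keeping each step generic over the neighbourhoods met so far. At limit stages we have no control over the construction. We get around this by first passing to an existentially closed tower, a device suggested by the reduced towers of \cite{SV}.

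Together with Vasey's theorem on long limit models \cite{Vas18}, this gives the classification stated in the abstract (Theorem \ref{classification}). It also shows that, in large cardinals, any degree of tameness can replace $\aleph_0$-tameness in the theorem of Beard and Mazari-Armida (Theorem \ref{bm}).

We then show that neither tameness nor continuity can be dropped from the classification.

\begin{theorem*}[Theorem \ref{nontame}]
Let $\lambda^\rho=\lambda$. There is an AEC satisfying every hypothesis of \cite[5.1]{BM} in $\lambda$ except tameness, with local character cardinal $\rho^+$, in which all $\lambda$-limit models are isomorphic.
\end{theorem*}

So \cite[Problem 4.15]{BM} has a negative answer as stated. Without continuity, the answer to Question \ref{question} involves set theory. To each ultrafilter $U$ we attach a stable tame AEC whose limit models are classified by the existence of least unbounded functions modulo $U$ (Theorem \ref{ultra}). This has the following consequence.

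\begin{theorem*}[Corollary \ref{measurable}]
If $\delta_1<\delta_2$ are measurable, there is a stable tame AEC with a monster model such that, in every large enough stability cardinal $\lambda$, the $(\lambda,\delta_1)$- and $(\lambda,\delta_2)$-limit models are isomorphic and are not saturated.
\end{theorem*}

We have not determined whether large cardinals are needed for such an example (Problem \ref{problem}).

Section 2 collects background and two consequences of the failure of the order property. Section 3 proves the main theorem, and Section 4 applies it to tame classes. Section 5 contains the two examples.

\section{Preliminaries and basic results}

We assume familiarity with AECs at the level of \cite{Bal}, and follow the terminology of \cite{BM}. In Sections 2--4, $\K$ is an AEC with amalgamation, joint embedding and no maximal models, and we work in its monster model $\mon$.

\subsection{Types and limit models}
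Embeddings are $\K$-embeddings, and each extends to an automorphism of $\mon$. For tuples of any length, $b\equiv_A b'$ means $\gtp(b/A)=\gtp(b'/A)$; we omit $A$ when it is empty. A model is identified with a fixed enumeration when convenient. If $\mu\geq\LS(\K)$, there are at most $2^\mu$ types of $\mu$-tuples over a set of size $\mu$. If $\theta>\LS(\K)$, a $\theta$-saturated model is $\theta$-model-homogeneous, so it realises the type of any tuple of length less than $\theta$ over any of its subsets of size less than $\theta$.

We call $\K$ \emph{$\mu$-tame} if types of elements over models are determined by their restrictions to sets of size $\mu$. A \emph{stable tame} AEC is one that is $\mu$-tame for some $\mu\geq\LS(\K)$ and stable in some cardinal at least $\mu$.

\begin{fact}[{see \cite[\S2.2]{BM}}]\label{limits}
Suppose $\K$ is stable in $\lambda\geq\LS(\K)$, and let $M\in\K_\lambda$.
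\begin{enumerate}
\item For each limit $\delta<\lambda^+$ there is a $(\lambda,\delta)$-limit model over $M$. One can be found inside any universal extension of $M$.
\item Limit models whose lengths have the same cofinality are isomorphic, and are isomorphic over the base if they have the same base.
\item For regular $\theta\leq\lambda$, a $(\lambda,\theta)$-limit model is $\theta$-saturated.
\end{enumerate}
\end{fact}

\subsection{The order property}

\begin{defin}
$\K$ has the \emph{$\mu$-order property of length $\theta$} if there are $\mu$-tuples $\langle c_\xi:\xi<\theta\rangle$ such that $c_\xi c_\eta\not\equiv c_{\eta'}c_{\xi'}$ whenever $\xi<\eta$ and $\xi'<\eta'$. $\K$ has the \emph{order property} if for some $\mu$ it has the $\mu$-order property of every length.

If $\K$ does not have the order property and $\mu\geq\LS(\K)$, we let $\op(\mu)$ be the least regular $\theta>2^\mu$ such that $\K$ does not have the $\mu$-order property of length $\theta$.
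\end{defin}

\begin{fact}[{\cite[4.13]{Vas16}}]\label{nop}
A stable tame AEC with amalgamation does not have the order property.
\end{fact}

The next two lemmas are standard arguments of Shelah. We prove them in the exact form that we use.

\begin{lemma}\label{ladder}
Suppose $\K$ does not have the order property and $\mu\geq\LS(\K)$. Let $c_\xi,d_\xi$ for $\xi<\op(\mu)$ be tuples of length at most $\mu$. Suppose $\gtp(c_\eta d_\xi)=t$ whenever $\xi<\eta$, and $\gtp(c_\eta d_\xi)=t_\eta$ whenever $\eta<\xi$. Then $t_\eta=t$ for some $\eta$.
\end{lemma}

\begin{proof}
Otherwise $\op(\mu)$ many of the $t_\eta$ are equal to one type $t'\neq t$. The corresponding tuples $c_\eta d_\eta$ give the $\mu$-order property of length $\op(\mu)$.
\end{proof}

\begin{lemma}\label{base}
Suppose $\K$ does not have the order property and $\mu\geq\LS(\K)$. Let $N$ be $\op(\mu)$-saturated and let $w$ be a tuple of length at most $\mu$. There is $C\subseteq N$ with $|C|<\op(\mu)$ such that, for all tuples $c,c'$ from $N$ of length at most $\mu$,
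\[c\equiv_C c'\implies cw\equiv c'w.\]
\end{lemma}

\begin{proof}
If not, choose $c_\xi,c'_\xi,w_\xi$ in $N$ for $\xi<\op(\mu)$ as follows. The tuples $c_\xi$ and $c'_\xi$ have the same type over $\bigcup_{\eta<\xi}w_\eta$, but $c_\xi w\not\equiv c'_\xi w$. The tuple $w_\xi$ has the same type as $w$ over $\bigcup_{\eta\leq\xi}c_\eta c'_\eta$. Then $c_\xi w_\eta\equiv c'_\xi w_\eta$ if and only if $\eta<\xi$. So the tuples $c_\xi c'_\xi w_\xi$ give the $\mu$-order property of length $\op(\mu)$.
\end{proof}

\subsection{Splitting chains}

\begin{defin}\label{chain-def}
A \emph{$\mu$-witnessed splitting chain of length $\delta$ in $\K_\lambda$} consists of a universal continuous chain $\langle P_i:i<\delta\rangle$ in $\K_\lambda$, an element $a\in\mon$, and tuples $b_i,b'_i$ from $P_{i+1}$ of length at most $\mu$, such that for all $i<\delta$,
\[b_i\equiv_{P_i}b'_i\quad\text{and}\quad ab_i\not\equiv ab'_i.\]
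\end{defin}

Recall that $p\in\gS(N)$ \emph{$\lambda$-splits over $M$} if there are $N_1,N_2\in\K_\lambda$ between $M$ and $N$ and an isomorphism $f:N_1\cong_M N_2$ with $f(p\rest N_1)\neq p\rest N_2$.

\begin{lemma}\label{tame-chain}
Suppose $\K$ is $\mu$-tame. Let $\langle P_i:i\leq\delta\rangle$ be a universal continuous chain in $\K_\lambda$, and let $p\in\gS(P_\delta)$ be such that $p\rest P_{i+1}$ $\lambda$-splits over $P_i$ for all $i<\delta$. Then $\K_\lambda$ has a $\mu$-witnessed splitting chain of length $\delta$.
\end{lemma}

\begin{proof}
Let $a$ realise $p$, and let $f:N_1\cong_{P_i}N_2$ witness the splitting at $i$. By tameness, $f(p\rest N_1)$ and $p\rest N_2$ differ on a tuple $b'_i$ of length at most $\mu$. Take $b_i=f^{-1}(b'_i)$.
\end{proof}

\section{Short limit models}

This section is devoted to the following result.

\begin{theorem}\label{main}
Assume Hypothesis \ref{hyp}. Let $\delta_1,\delta_2\leq\lambda$ be distinct regular cardinals. If $\K_\lambda$ has a $\mu$-witnessed splitting chain of length $\delta_1$, then the $(\lambda,\delta_1)$-limit model is not isomorphic to the $(\lambda,\delta_2)$-limit model.
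\end{theorem}

The following is in force until the end of the section.

\begin{hypothesis}\label{hyp}
$\K$ is an AEC with a monster model and without the order property, and $\mu\geq\LS(\K)$. Put
\[\mu_0=\op(\mu),\qquad\mu_1=\op(\mu_0),\qquad\nu=2^{\mu_1},\qquad\theta=\op(\nu).\]
$\K$ is stable in $\lambda\geq\theta$.
\end{hypothesis}

\subsection{A compactness property}

We first define the invariant that will tell the two models apart.

\begin{defin}\label{compact-def}
A \emph{neighbourhood function} on a model $M$ assigns to each tuple $w$ from $M$ of length at most $\mu$ a set $Z(w)\subseteq M$ of size at most $\mu_0$.

We call $M$ \emph{$\delta$-compact} if it has a neighbourhood function $Z$ with the following property. Whenever $a\in\mon$ and $\langle w_i:i<\delta\rangle$ are such that each $\gtp(a/Z(w_i))$ is realised in $M$, there is $a'\in M$ with $a'w_i\equiv aw_i$ for all $i<\delta$.
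\end{defin}

This property is invariant under isomorphism.

\begin{prop}\label{compact}
If $\delta_1<\delta_2\leq\mu$ are regular, then the $(\lambda,\delta_2)$-limit model is $\delta_1$-compact.
\end{prop}

\begin{proof}
By Fact \ref{limits}, the model is the union $M$ of an increasing chain $\langle N_j:j<\delta_2\rangle$ of $\theta$-saturated models. For each $w$ and each $j<\delta_2$, let $C_j(w)\subseteq N_j$ be given by Lemma \ref{base} for $w$ and $N_j$. Put
\[Z(w)=w\cup\bigcup_{j<\delta_2}C_j(w).\]
This set has size at most $\mu_0$.

Suppose $a_i\in M$ realises $\gtp(a/Z(w_i))$ for each $i<\delta_1$. As $\delta_1<\delta_2$, some $N_j$ contains every $a_i$. The set $\bigcup_{i<\delta_1}C_j(w_i)$ is a subset of $N_j$ of size less than $\theta$, so some $a'\in N_j$ realises the type of $a$ over it. For each $i$, the elements $a'$ and $a_i$ lie in $N_j$ and have the same type over $C_j(w_i)$. Hence $a'w_i\equiv a_iw_i\equiv aw_i$.
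\end{proof}

\subsection{Closed towers}\label{towers}

In this subsection and the next, $\delta\leq\mu$ is regular and we fix a $\mu$-witnessed splitting chain $\langle P_i:i<\delta\rangle$ in $\K_\lambda$, with its element $a$.

For $i<\delta$, let $D_i$ be a $(\lambda,\theta)$-limit model with $P_{2i}\lea D_i\lea P_{2i+1}$. Keep only the witnesses with odd index, and reindex them. We obtain an increasing chain $\langle D_i:i<\delta\rangle$ of $(\lambda,\theta)$-limit models and tuples $w_i=b_ib'_i$ from $D_{i+1}$ such that
\begin{equation}\label{witness}
b_i\equiv_{D_i}b'_i\quad\text{and}\quad ab_i\not\equiv ab'_i .
\end{equation}

\begin{defin}
A \emph{tower} $\mathcal B$ consists of an increasing, not necessarily continuous, chain $\langle B_i:i<\delta\rangle$ in $\K_\nu$ and embeddings $\varphi_i:B_{i+1}\to\mon$ such that for all $i<\delta$:
\begin{enumerate}
\item $w_i\subseteq B_{i+1}$ and $\varphi_i(w_i)=w_i$;
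\item $\varphi_i[B_i]\lea D_i$.
\end{enumerate}
A tower $\mathcal B'$ \emph{extends} $\mathcal B$ if $B_i\lea B'_i$ and $\varphi_i\subseteq\varphi'_i$ for all $i<\delta$.
\end{defin}

The map $\varphi_i$ records that $w_i$ sits over $B_i$ as it sits over a part of $D_i$. No compatibility is required between the different $\varphi_i$.

Towers exist: choose an increasing chain with $B_i\lea D_i$ and $w_i\subseteq B_{i+1}$, and let each $\varphi_i$ be the inclusion. The union of an increasing chain of fewer than $\nu^+$ towers is again a tower, whatever the cofinality of the chain.

\begin{defin}
A tower $\mathcal B$ is \emph{closed} if the following holds for every extension $\mathcal B'$ and every $i<\delta$. If $A\subseteq B_i$ has size less than $\mu_1$ and $z$ is a tuple from $B'_i$ of length at most $\mu_0$, then there is $z'$ in $B_i$ with $z'\equiv_{Aa}z$.
\end{defin}

\begin{lemma}\label{closed-exists}
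There is a closed tower.
\end{lemma}

\begin{proof}
We build an increasing continuous chain of towers in $\mu_1$ rounds, each of length $\nu$. At the start of a round, list the triples $(i,A,r)$ such that $A$ is a subset of the current $i$th model of size less than $\mu_1$, and $r$ is a type over $Aa$ of a tuple of length at most $\mu_0$. There are $\nu$ of these, since $\nu^{\mu_1}=\nu$.

Treat the triples one at a time. If some extension of the current tower realises $r$ in its $i$th model, pass to such an extension. Let $\mathcal B$ be the union of the chain. Since $\mu_1$ is regular, each relevant triple for $\mathcal B$ was treated at some stage. Any extension of $\mathcal B$ extends the tower of that stage, so $\mathcal B$ is closed.
\end{proof}

\begin{lemma}\label{closed-realises}
Let $\mathcal B$ be closed, and let $\mathcal B'$ be an extension in which $B'_i$ is $\mu_1$-saturated. If $z$ is a tuple from $B'_i$ of length at most $\mu_0$, then $\gtp(a/z)$ is realised in $B_i$.
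\end{lemma}

\begin{proof}
Choose $z_\xi$ and $a_\xi$ in $B_i$ for $\xi<\mu_1$ such that:
\begin{enumerate}
\item $z_\xi$ has the same type as $z$ over $\{a\}\cup\{a_\eta:\eta<\xi\}$;
\item $a_\xi$ has the same type as $a$ over $\bigcup_{\eta\leq\xi}z_\eta$.
\end{enumerate}
Closedness gives $z_\xi$. The type in (2) is realised in $B'_i$, so closedness also gives $a_\xi$.

For $\xi<\eta$ we have $a_\eta z_\xi\equiv az_\xi\equiv az$. For $\eta<\xi$ we have $a_\eta z_\xi\equiv a_\eta z$. By Lemma \ref{ladder}, applied with $\mu_0$, there is $\eta$ with $a_\eta z\equiv az$.
\end{proof}

\subsection{Placing a tower in a limit model}

The next lemma places one step of a tower. It makes the step generic over a large model $M^-$ inside the limit model, and at the same time over a small model $R$ that may lie anywhere.

\begin{lemma}\label{place}
Let $D$ be a $(\lambda,\theta)$-limit model, and let $A\lea E$ be in $\K_\nu$ with $A\lea D$. Let $M^+$ be a $(\lambda,\theta)$-limit model over $M^-$, let $k:A\to M^+$ be an embedding, and let $R\in\K_\nu$.

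Then $k$ extends to an embedding $k':E\to M^+$ for which there are automorphisms $\sigma,\tau$ of $\mon$, both extending $(k')^{-1}$, with $\sigma[M^-]\subseteq D$ and $\tau[R]\subseteq D$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{base} with $\nu$ to the tuple $E$ and the model $D$. We may enlarge the resulting set to a model $C$ of size less than $\theta$ with $A\lea C\lea D$. Extend $k$ to an embedding of $C$ into $M^+$. After moving $M^-$, $M^+$ and $R$ by an automorphism, we may assume this embedding is the identity.

Choose $R^*\subseteq D$ with $R^*\equiv_CR$, and let $t=\gtp(ER^*)$. By the choice of $C$, the type $t$ does not depend on $R^*$.

Let $\mathcal E$ be the set of tuples $E'$ from $M^+$ for which some automorphism $\sigma$ fixes $C$, sends $E'$ to $E$, and sends $M^-$ into $D$.

\smallskip
\textbf{Claim.} For each $X\subseteq M^+$ of size less than $\theta$, there is $E'\in\mathcal E$ such that $\gtp(E'R')=t$ for every $R'\subseteq X$ with $R'\equiv_CR$.

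\smallskip
Indeed, choose a model $Q$ in the chain witnessing that $M^+$ is a limit over $M^-$, with $M^-\cup C\cup X\subseteq Q$. As $D$ is universal over some model containing $C$, there is an automorphism $\sigma_0$ fixing $C$ with $\sigma_0[Q]\subseteq D$. As $M^+$ is universal over $Q$, there is an automorphism $\pi$ fixing $Q$ such that $E'=\pi\sigma_0^{-1}(E)$ lies in $M^+$. Then $\sigma=\sigma_0\pi^{-1}$ shows that $E'\in\mathcal E$. For $R'$ as in the Claim, $\sigma(R')\subseteq D$ and $\sigma(R')\equiv_CR$, so $\gtp(E'R')=\gtp(E\sigma(R'))=t$. This proves the Claim.

Now choose $E_\xi\in\mathcal E$ and $R_\xi\subseteq M^+$ for $\xi<\theta$. Let $E_\xi$ be given by the Claim for $X=\bigcup_{\eta<\xi}R_\eta$, and let $R_\xi$ have the same type as $R$ over $C\cup\bigcup_{\eta\leq\xi}E_\eta$. Then $\gtp(E_\eta R_\xi)=t$ for $\xi<\eta$, and $\gtp(E_\eta R_\xi)=\gtp(E_\eta R)$ for $\eta<\xi$.

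By Lemma \ref{ladder}, applied with $\nu$, there is $\eta$ with $E_\eta R\equiv ER^*$. Let $k'$ send $E$ to $E_\eta$. This equivalence gives $\tau$, and membership of $E_\eta$ in $\mathcal E$ gives $\sigma$. Since $\sigma$ fixes $A$, the map $k'$ extends $k$.
\end{proof}

\begin{prop}\label{noncompact}
If $\delta\leq\mu$ is regular and $\K_\lambda$ has a $\mu$-witnessed splitting chain of length $\delta$, then the $(\lambda,\delta)$-limit model is not $\delta$-compact.
\end{prop}

\begin{proof}
Write the model as $M=\bigcup_{i<\delta}M_i$, where the chain is continuous and $M_{i+1}$ is a $(\lambda,\theta)$-limit over $M_i$. Let $Z$ be any neighbourhood function on $M$, and let $\mathcal B$ be a closed tower.

We construct increasing embeddings $k_i:B_i\to M_{i+1}$, an increasing chain $\langle R_i:i<\delta\rangle$ in $\K_\nu$, and automorphisms $\tau_i$ of $\mon$ such that for all $i<\delta$:
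\begin{enumerate}
\item $R_i$ is $\mu_1$-saturated and $k_i[B_i]\lea R_i$;
\item $\tau_i\circ k_{i+1}=\varphi_i$ and $\tau_i[R_i]\lea D_i$;
\item $k_{i+1}(b_i)\equiv_{M_i}k_{i+1}(b'_i)$;
\item $Z(k_{i+1}(w_i))\subseteq R_{i+1}$.
\end{enumerate}

\textbf{This is possible:} If $i$ is zero or a limit, use the $\theta$-saturation of $M_{i+1}$ to extend $\bigcup_{j<i}k_j$ in any way to $k_i:B_i\to M_{i+1}$. Let $R_i$ be a $\mu_1$-saturated model of size $\nu$ containing $k_i[B_i]$ and the earlier $R_j$. One exists because $\nu^{\mu_1}=\nu$.

Given $k_i$ and $R_i$, apply Lemma \ref{place} with
\[D=D_i,\quad A=\varphi_i[B_i],\quad E=\varphi_i[B_{i+1}],\quad M^-=M_i,\quad M^+=M_{i+1},\quad R=R_i\]
to the embedding $k_i\circ\varphi_i^{-1}$ of $A$. Put $k_{i+1}=k'\circ\varphi_i$ and $\tau_i=\tau$. Then (2) holds. The automorphism $\sigma$ sends $k_{i+1}(w_i)$ to $w_i$ and $M_i$ into $D_i$, so (3) follows from \eqref{witness}. Finally, choose $R_{i+1}$ containing $R_i$ so as to satisfy (1) and (4).

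\textbf{This is enough:} Extend $\bigcup_{i<\delta}k_i$ to an automorphism $k$ of $\mon$. By (1) and (2), the models $B'_i=k^{-1}[R_i]$ and the maps $\varphi'_i=(\tau_i\circ k)\rest B'_{i+1}$ form a tower extending $\mathcal B$.

Put $a^*=k(a)$ and $w^*_i=k(w_i)$. By (4), the set $k^{-1}[Z(w^*_i)]$ is contained in $B'_{i+1}$. By Lemma \ref{closed-realises}, the type of $a$ over this set is realised in $B_{i+1}$. Applying $k$, we see that $\gtp(a^*/Z(w^*_i))$ is realised in $M$, for every $i<\delta$.

Now let $a'\in M$, say $a'\in M_i$. By (3), $a'k(b_i)\equiv a'k(b'_i)$. By \eqref{witness}, $a^*k(b_i)\not\equiv a^*k(b'_i)$. Hence $a'w^*_i\not\equiv a^*w^*_i$. So $Z$ does not witness that $M$ is $\delta$-compact.
\end{proof}

\subsection{The main result}

\begin{proof}[Proof of Theorem \ref{main}]
An initial segment of a splitting chain is a splitting chain. So, exchanging $\delta_1$ and $\delta_2$ if necessary, we may assume $\delta_1<\delta_2$.

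If $\delta_2\leq\mu$, then the $(\lambda,\delta_2)$-limit model is $\delta_1$-compact by Proposition \ref{compact}, and the $(\lambda,\delta_1)$-limit model is not by Proposition \ref{noncompact}.

If $\delta_2>\mu$, we argue as in \cite[4.12]{BM}. The union $P$ of the splitting chain is a $(\lambda,\delta_1)$-limit model. No element of $P_i$ has the same type as $a$ over $b_ib'_i$. So $P$ omits the type of $a$ over $\bigcup_{i<\delta_1}b_ib'_i$, a set of size at most $\mu+\delta_1<\delta_2$. But the $(\lambda,\delta_2)$-limit model is $\delta_2$-saturated.
\end{proof}

\section{General results}

We now apply Theorem \ref{main} to tame classes.

\subsection{Classes in which splitting is continuous}

Following \cite{Vas18}, splitting has \emph{weak continuity} in $\K$ if the following holds in every stability cardinal $\lambda$. Let $\langle M_i:i\leq\delta\rangle$ be a universal continuous chain in $\K_\lambda$ with $\delta$ a limit, and let $p\in\gS(M_\delta)$. If no $p\rest M_i$ with $i<\delta$ $\lambda$-splits over $M_0$, then $p$ does not $\lambda$-split over $M_0$. This holds, for example, in every $(<\aleph_0)$-tame AEC \cite[\S3]{Vas18}.

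The cardinal $\chi(\K)$ below is Vasey's local character cardinal. For the models of a stable first order theory $T$ it equals $\kappa_r(T)$.

\begin{fact}[{\cite[\S2, \S4, \S11]{Vas18}}]\label{vasey}
Let $\K$ be a stable tame AEC with a monster model in which splitting has weak continuity. There is a regular cardinal $\chi(\K)$ such that for every large enough stability cardinal $\lambda$:
\begin{enumerate}
\item For each regular $\delta<\chi(\K)$, there are a universal continuous chain $\langle P_i:i\leq\delta\rangle$ in $\K_\lambda$ and $p\in\gS(P_\delta)$ such that $p\rest P_{i+1}$ $\lambda$-splits over $P_i$ for all $i<\delta$.
\item Any two $(\lambda,\geq\chi(\K))$-limit models over the same model are isomorphic over it.
\end{enumerate}
\end{fact}

\begin{theorem}\label{classification}
Let $\K$ be a stable tame AEC with a monster model in which splitting has weak continuity. Let $\lambda$ be a large enough stability cardinal, and let $N_l$ be a $(\lambda,\delta_l)$-limit model over $M$ for $l=1,2$, where $\cof(\delta_1)<\cof(\delta_2)$. Then
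\[N_1\cong N_2\iff N_1\cong_MN_2\iff\cof(\delta_1)\geq\chi(\K).\]
\end{theorem}

\begin{proof}
By Fact \ref{limits}, we may assume $\delta_1$ and $\delta_2$ are regular. If $\delta_1\geq\chi(\K)$, apply Fact \ref{vasey}(2).

Suppose $\delta_1<\chi(\K)$, and let $\K$ be $\mu$-tame with $\mu\geq\LS(\K)$. By Fact \ref{nop}, Hypothesis \ref{hyp} holds when $\lambda$ is large. By Fact \ref{vasey}(1) and Lemma \ref{tame-chain}, $\K_\lambda$ has a $\mu$-witnessed splitting chain of length $\delta_1$. So $N_1\not\cong N_2$ by Theorem \ref{main}.
\end{proof}

The next statement is immediate. For modules with embeddings it is a theorem of Mazari-Armida \cite{Maz}, proved algebraically and with a sharper bound on $\lambda$.

\begin{cor}
Let $\K$ and $\lambda$ be as in Theorem \ref{classification}, and let $n<\omega$. Then $\K$ has exactly $n+1$ $\lambda$-limit models up to isomorphism if and only if $\chi(\K)=\aleph_n$.
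\end{cor}

\subsection{Classes with an independence relation}

For an independence relation $\dnf$ on $\K_\lambda$, write $\kappa(\dnf)$ for the local character cardinal $\kappa(\dnf,\K_\lambda,\lea^u)$ of \cite{BM}. It is the least $\kappa$ such that, over the union of any universal chain of regular length at least $\kappa$, every type does not fork over some model of the chain.

\begin{theorem}\label{bm}
Let $\K$ be a stable tame AEC with a monster model, and let $\lambda$ be a large enough stability cardinal. Let $\dnf$ be an independence relation on $\K_\lambda$ with uniqueness, extension, universal continuity and $\kappa(\dnf)\leq\lambda$. Let $\delta_1<\delta_2\leq\lambda$ be regular.
\begin{enumerate}
\item If $\delta_1<\kappa(\dnf)$, then the $(\lambda,\delta_1)$- and $(\lambda,\delta_2)$-limit models are not isomorphic.
\item If $\dnf$ also has non-forking amalgamation, then these models are isomorphic if and only if $\delta_1\geq\kappa(\dnf)$.
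\end{enumerate}
\end{theorem}

\begin{proof}
Suppose $\delta_1<\kappa(\dnf)$. Under these hypotheses, local character and weak local character agree \cite[2.39]{BM}. So there are a universal continuous chain $\langle M_i:i\leq\delta_1\rangle$ and $p\in\gS(M_{\delta_1})$ such that $p\rest M_{i+1}$ forks over $M_i$ for all $i<\delta_1$.

By \cite[4.7]{BM}, a type that does not $\lambda$-split over $M_i$ does not fork over $M_{i+1}$. Hence $p\rest M_{i+2}$ $\lambda$-splits over $M_i$. Apply Lemma \ref{tame-chain} to $\langle M_{2i}:i\leq\delta_1\rangle$, and then Fact \ref{nop} and Theorem \ref{main}. This proves (1). The remaining implication in (2) is \cite[3.1]{BM}, which needs no tameness.
\end{proof}

\section{Two examples}

Both examples are built from torsors, a technique that goes back to Hart and Shelah \cite{HS}.

\subsection{Without tameness}

\begin{theorem}\label{nontame}
Let $\rho$ and $\lambda$ be infinite cardinals with $\lambda^\rho=\lambda$. There is an AEC $\K$ with $\LS(\K)=\lambda$ such that:
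\begin{enumerate}
\item $\K$ is stable in $\lambda$, and $\K_\lambda$ has amalgamation, joint embedding and no maximal models.
\item $\K_\lambda$ has an independence relation $\dnf$ with uniqueness, extension, non-forking amalgamation, universal continuity and $\kappa(\dnf)=\rho^+$.
\item Any two $\lambda$-limit models over the same model are isomorphic over it.
\end{enumerate}
\end{theorem}

The idea is to store the information responsible for forking in the embeddings, where no single model can see it.

\begin{proof}
\textbf{The models.} Let $\Pi=[\lambda]^{<\omega}$. For $\alpha<\lambda$, define $g_\alpha\in\F^\Pi$ by $g_\alpha(s)=1$ if and only if $\alpha\notin s$. Let $G$ be the span of the $g_\alpha$. Then $|G|=\lambda$. The constant function $1$ is not in $G$, because any finitely many $g_\alpha$ have a common zero.

Let $V$ be a set of size $\lambda$, let $X$ be the disjoint union of \emph{levels} $X_n$ of size $\lambda$ for $n<\rho$, and let $t:V\times X\to\F$. The structure $M(V,X,t)$ consists of $V$, $X$ and the following:
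\begin{itemize}
\item for $x\in X$ and $s\in\Pi$, a copy $F_{x,s}$ of the direct sum $\F^{(V)}$;
\item for $x\in X$ and $v\in V$, a copy $E_{x,v}$ of $G$;
\item the pairings $E_{x,v}\times F_{x,s}\to\F$ given by $\langle g,u\rangle=t(v,x)+g(s)+u(v)$.
\end{itemize}
The vocabulary records the sorts, the levels, the indices $x,v,s$ of each point, the pairings, translation of $F_{x,s}$ by elements of $V$, and translation of $E_{x,v}$ by each $g\in G$. It does not record the zeros, so $F_{x,s}$ and $E_{x,v}$ are torsors. Let $K_\lambda$ be the class of structures isomorphic to some $M(V,X,t)$.

The function $t$ can always be removed. Given an injection $\iota:V\to\lambda$, take
\[f_{x,s}=\sum\{v:t(v,x)=1,\ \iota(v)\in s\}\quad\text{and}\quad e_{x,v}=t(v,x)\,g_{\iota(v)}\]
as new zeros. Then $\langle e_{x,v},f_{x,s}\rangle=0$ throughout, so $M(V,X,t)\cong M(V,X,0)$.

\textbf{The ordering.} Let $M\subseteq N$ be in $K_\lambda$, with $x\in X^M$ and $v\in V^N\setminus V^M$. Choose $e\in E^N_{x,v}$ and points $f_s\in F^M_{x,s}$ for $s\in\Pi$. The class of $s\mapsto\langle e,f_s\rangle$ in $\F^\Pi/G$ does not depend on these choices; call it $t_M(v,x)$. We put $M\lea N$ if, for every $v\in V^N\setminus V^M$:
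\begin{itemize}
\item each $t_M(v,x)$ is the class of $0$ or of $1$;
\item the \emph{pattern} $\{x\in X^M:t_M(v,x)=1\}$ of $v$ meets each level at most once.
\end{itemize}

If $M\subseteq M'\subseteq N$, $x\in M$ and $v\notin M'$, then $t_{M'}(v,x)=t_M(v,x)$. This gives transitivity, coherence and smoothness. The union of a chain of length less than $\lambda^+$ is in $K_\lambda$: for each $x$, use points $f_s$ that serve as zeros in the first model containing $x$. So we have an AEC in $\lambda$. It is the class of models of size $\lambda$ of an AEC $\K$ with $\LS(\K)=\lambda$ \cite[II.1.23]{She09}.

\textbf{Extensions.} Let $M=M(V,X,0)\lea N$. Keep the zeros of $M$, and for each $x\notin M$ choose zeros that pair to $0$. This identifies $N$ over $M$ with some $M(V',X',t)$ in which $t$ vanishes outside $(V'\setminus V)\times X$, where it is given by the patterns. So $N$ is determined over $M$ by the number of new points in each level and the number of new $v$ with each pattern.

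Two extensions of $M$ have a \emph{free amalgam}: keep their new points of $V$ and $X$ disjoint, and extend $t$ by zero. There are $\lambda^\rho=\lambda$ patterns. Call $N$ \emph{full} over $M$ if all the numbers above equal $\lambda$. Every extension of $M$ has an extension that is full over $M$, and any two full extensions are isomorphic over $M$. So the full extensions are exactly the universal ones. This proves (1) and (3).

\textbf{Types.} For $M\lea N$, the \emph{description} of $a\in N$ over $M$ consists of the sort of $a$ together with the following data.
\begin{enumerate}
\item[(a)] If $a\in M$: the element $a$.
\item[(b)] If $a\in V^N\setminus M$: its pattern.
\item[(c)] If $x\notin M$, and $a=x$ or $a\in F_{x,s}$: the level of $x$, and $s$ in the second case.
\item[(d)] If $x\notin M$ and $a\in E_{x,v}$: the level of $x$ and the description of $v$.
\item[(e)] If $x\in M$, $v\notin M$ and $a\in E_{x,v}$: the point $x$, the pattern of $v$, and the pairings of $a$ with the points of each $F^M_{x,s}$.
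\item[(f)] If $x\in M$ and $a\in F_{x,s}\setminus M$: write $a=f+v_1+\dots+v_n$ with $f\in M$ and distinct $v_k\notin M$. The data are $f$ and the multiset of the patterns of the $v_k$.
\end{enumerate}
Descriptions are preserved by embeddings over $M$. Conversely, elements of full extensions with the same description are matched by an isomorphism over $M$. This is clear from the coordinates, once we know that in (c) and (d) the element $a$ can be taken as a zero.

So suppose the zeros $f_{s'}$ and $e_v$ over $x$ pair to $0$. If $a=f_s+u$, choose $\alpha\notin s$ and use $f_{s'}+g_\alpha(s')u$ and $e_v+u(v)g_\alpha$ instead. If $a=e_v+g$, replace $e_v$ by $a$ and each $f_{s'}$ by $f_{s'}+g(s')v$. In both cases the new zeros again pair to $0$. Hence types over $M$ correspond exactly to descriptions.

\textbf{Independence.} The \emph{support} of a description consists of the elements of the patterns occurring in it, together with $a$ in (a), $v$ in (d) if $v\in M$, $x$ in (e), and $f$ in (f). Say that a type over $M$ does not fork over $M_0\lea M$ if its support is contained in $M_0$.

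In that case the descriptions over $M_0$, over $M$, and over any model in between determine one another and have the same support. This gives monotonicity and uniqueness. Invariance and base monotonicity are clear. Free amalgams give extension and non-forking amalgamation.

Each element of the support over the union of a chain belongs to the support over all late enough models of the chain. This gives universal continuity. Supports have size at most $\rho$, so local character holds at every regular $\delta>\rho$. If $\delta\leq\rho$ and $\langle M_i:i\leq\delta\rangle$ is universal and continuous, choose $x_i\in M_{i+1}\setminus M_i$ in level $i$. The type of a new $v$ with pattern $\{x_i:i<\delta\}$ forks over every $M_i$ with $i<\delta$. So $\kappa(\dnf)=\rho^+$.
\end{proof}

\subsection{Without continuity}

Let $U$ be a non-principal ultrafilter on a set $S$, and let $\delta$ be regular. A function $f:S\to\delta$ is \emph{unbounded} if $\{s:f(s)>i\}\in U$ for all $i<\delta$. We say $U$ is \emph{$\delta$-decomposable} if such a function exists. We say $U$ has a \emph{least function into $\delta$} if there is an unbounded $f$ with no unbounded function strictly below it modulo $U$ (compare \cite{Kan}).

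\begin{theorem}\label{ultra}
Let $\mu=2^{2^{|S|}}$. There is a $\mu$-tame AEC $\K^U$ with a monster model and $\LS(\K^U)\leq\mu$, stable in every $\lambda\geq\mu$ with $\lambda^{|S|}=\lambda$, such that the following hold for every stability cardinal $\lambda\geq\mu$.
\begin{enumerate}
\item If $U$ is $\delta$-decomposable, then the $(\lambda,\delta)$-limit model is not $|S|^+$-saturated.
\item For distinct regular $\delta_1,\delta_2\leq\lambda$, the $(\lambda,\delta_1)$- and $(\lambda,\delta_2)$-limit models are isomorphic if and only if either $U$ is decomposable at neither cardinal, or $U$ has least functions into both.
\end{enumerate}
\end{theorem}

A model of $\K^U$ will be a family of vector spaces together with names for some elements of their ultraproduct. A name must determine its element without determining a representative. We arrange this by writing the group of $U$-null functions as a quotient of an inverse limit of simpler groups. The idea is taken from Dierolf's theorem that every topological vector space is a quotient of a complete one \cite{Die}; see also \cite[3.1]{Pos}.

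\begin{proof}
\textbf{The groups.} Let $\Pi=\{(Y,s):s\in Y\subseteq S,\ Y\notin U\}$. Let $J$ be the set of $j\subseteq\Pi$ such that $\{s:(Y,s)\in j\}$ is finite for every $Y$. It is directed by inclusion. For $s\in S$, let $j_s\in J$ be the set of pairs in $\Pi$ with second coordinate $s$.

Given $\F$-vector spaces $\langle W_s:s\in S\rangle$, put $G_j=\bigoplus_{(Y,s)\in j}W_s$ and $G=\varprojlim_jG_j$. An element of $G$ is a function $g$ on $\Pi$, with $g(Y,s)\in W_s$, whose restriction to each $j$ has finite support. Equivalently, $g(Y,\cdot)=0$ for all but finitely many $Y$. Put
\[(\Sigma g)(s)=\sum_Yg(Y,s).\]
The image of $\Sigma:G\to\prod_sW_s$ is exactly the group of functions that vanish on a set in $U$.

\textbf{The class.} A model consists of spaces $W_s$, a set $V$ of \emph{names}, and for each $v\in V$:
\begin{itemize}
\item a $G_j$-torsor $T_j(v)$ for each $j\in J$, where $T_\emptyset(v)=\{v\}$;
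\item commuting equivariant restriction maps $T_j(v)\to T_{j'}(v)$ for $j'\subseteq j$;
\item maps $\ell_s:T_{j_s}(v)\to W_s$ with $\ell_s(\tau+g)=\ell_s(\tau)+\sum_Yg(Y,s)$.
\end{itemize}
We require $\varprojlim_jT_j(v)$ to be non-empty, and call its elements the \emph{sections} of $v$. The actions are given one coordinate at a time, so the vocabulary is finitary and has size at most $\mu$. The class $\K^U$ is ordered by substructure.

A section $t$ gives an element $\ell(t)\in\prod_sW_s$, and $\ell(t+g)=\ell(t)+\Sigma g$. So $v$ has a well-defined \emph{germ} $e(v)=\ell(t)/U$, and every representative of $e(v)$ is $\ell(t)$ for some section $t$. Any assignment of germs to names occurs in some model. Moreover:
\begin{enumerate}
\item[$(*)$] Suppose we are given linear embeddings $W^M_s\to W^N_s$ and an injection $v\mapsto v'$ of $V^M$ into $V^N$. Suppose that for each $v$ we are given sections $t$ of $v$ and $t'$ of $v'$ such that $\ell(t')$ is the image of $\ell(t)$. Then these data extend uniquely to an embedding $M\to N$ sending each $t$ to $t'$.
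\end{enumerate}

A section in a model is a section in every extension, so the class is closed under unions of chains. To close a set to a submodel, choose a section of each name involved. Then add the coordinates of the values of $\ell$ on these sections, and of the differences between the given points and the sections. This gives $\LS(\K^U)\leq\mu$. Amalgamation and joint embedding follow from $(*)$, by amalgamating the spaces and keeping new names distinct. There are no maximal models.

\textbf{Types.} Fix a model $M$ and an element $a$. If $a$ is a vector, or $a\in T_j(v)$ with $v\in M$, then $a$ is interdefinable over $M$ with a finite tuple of vectors. By $(*)$, its type is determined by the linear relations of this tuple over $M$.

Now let $a\in T_j(v)$ with $v\notin M$, and put $D=\{s:j_s\subseteq j\}$. The set $D$ is finite. Otherwise it would have an infinite subset $Y\notin U$, and $j$ would contain $\{Y\}\times Y$. For $s\in D$ the vector $\ell_s(a)$ is defined, by restricting $a$ to $j_s$.

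We claim that every representative $x$ of $e(v)$ with $x(s)=\ell_s(a)$ on $D$ is $\ell(t)$ for a section $t$ through $a$. Since $G\to G_j$ is onto, there is a section $t^0$ through $a$. The support $Y$ of $x-\ell(t^0)$ is not in $U$ and is disjoint from $D$. For $s\in Y$, let $Y_s=Y$ if $(Y,s)\notin j$. For the finitely many other $s\in Y$, choose $(Y_s,s)\in\Pi\setminus j$, which is possible as $s\notin D$. Let $g\in G$ take the value $(x-\ell(t^0))(s)$ at $(Y_s,s)$ for $s\in Y$, and vanish elsewhere. Then $t=t^0+g$ is as claimed.

If $e(v)$ has no representative in $M$, then it has one with $x(s)\notin W^M_s$ for all $s\notin D$. So, by the claim and $(*)$, the type of $a$ over $M$ is determined by:
\begin{itemize}
\item $j$ and the types over $M$ of the vectors $\ell_s(a)$ for $s\in D$;
\item whether $e(v)$ has a representative in $M$ and, if it does, the germ $e(v)$.
\end{itemize}
Two elements for which these data differ already have different types over a subset of $M$ of size $|S|$. Hence $\K^U$ is $\mu$-tame, and $|\gS(M)|\leq\|M\|^{|S|}+\mu$.

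\textbf{Limit models.} Let $\langle M_i:i\leq\delta\rangle$ witness that $M$ is a $(\lambda,\delta)$-limit model. Each $W_s^{M_{i+1}}/W_s^{M_i}$ has dimension $\lambda$. A germ in $\prod_sW^M_s/U$ has a name in $M$ if and only if it has a representative in some $M_i$ with $i<\delta$. In that case it has $\lambda$ names outside $M_0$.

If $f:S\to\delta$ is unbounded, choose $x(s)\in W^M_s\setminus W_s^{M_{f(s)}}$. The germ $x/U$ has no name in $M$, so $M$ omits a type over the range of $x$. This proves (1). If $U$ is not $\delta$-decomposable, then every germ has a name.

Suppose $f$ is a least function into $\delta$. We may assume that all its values are limit ordinals. Put $W'_s=W_s^{M_{f(s)}}$, a subspace of $W^M_s$ of dimension and codimension $\lambda$. If $x\in\prod_sW'_s$, then the least $i$ with $x(s)\in M_i$ is less than $f(s)$. As a function of $s$ it is therefore bounded modulo $U$, so $x/U$ has a name. Conversely, every named germ has a representative in $\prod_sW'_s$, since $f$ is unbounded. So the named germs are exactly those in $\prod_sW'_s/U$.

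In both cases the resulting description of $M$ does not mention $\delta$. By $(*)$, this proves the `if' direction of (2).

For the converse, suppose $M=\bigcup_{i<\delta_1}M_i=\bigcup_{j<\delta_2}N_j$, where both chains are universal and continuous. Then $U$ is decomposable at both cardinals or at neither, according to whether some germ has no name. Assume it is decomposable at both.

For each $i<\delta_1$, a germ with values in $M_{i+1}\setminus M_i$ has a name, so it has a representative in some $N_j$. Since $\delta_1\neq\delta_2$ are regular, a single $j$ works for unboundedly many $i$. Let $f(s)\leq\delta_1$ be least such that $W_s^{N_j}\subseteq W_s^{M_{f(s)}}$, where $M_{\delta_1}=M$. Then $f>i$ modulo $U$ for every $i<\delta_1$.

Suppose $g:S\to\delta_1$ is unbounded and $g<f$ modulo $U$. Choose $x(s)\in W^{N_j}_s\setminus W_s^{M_{g(s)}}$ for $U$-almost all $s$. Then $x/U$ has a name but no representative in any $M_i$, a contradiction. So there is no such $g$. As $U$ is $\delta_1$-decomposable, it follows that $f<\delta_1$ modulo $U$, and $f$ is a least function into $\delta_1$. The same argument applies to $\delta_2$.
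\end{proof}

\begin{cor}\label{measurable}
If $\delta_1<\delta_2$ are measurable, there is a stable tame AEC with a monster model such that, in every large enough stability cardinal $\lambda$, the $(\lambda,\delta_1)$- and $(\lambda,\delta_2)$-limit models are isomorphic and are not saturated.
\end{cor}

\begin{proof}
Let $U$ be the product of a normal measure on $\delta_1$ and a normal measure on $\delta_2$. The two projections are unbounded. As $U$ is countably complete, ordinal-valued functions are well-ordered modulo $U$. So $U$ has least functions into both cardinals, and Theorem \ref{ultra} applies.
\end{proof}

In this class the $(\lambda,\delta_1)$-limit model is isomorphic to one longer limit model, but not to the $(\lambda,\delta)$-limit model for $\delta>\delta_2$. So without continuity, no choice of threshold makes the conclusion of Theorem \ref{classification} true.

By Theorem \ref{main}, two limit models of different cofinalities in a stable tame class can be isomorphic in large cardinals only if there is no splitting chain of either length. Theorem \ref{ultra} suggests that least functions are the only way for non-saturated limit models to be isomorphic in that case. We have proved this only for the classes $\K^U$.

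\begin{probl}\label{problem}
Is it consistent that in every stable tame AEC with a monster model, for all large enough stability cardinals $\lambda$, two $\lambda$-limit models of different cofinalities are isomorphic only if they are saturated?
\end{probl}

\end{document}
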